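\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\GG}{\mathbb G}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\title[Decompositions in Depth One]{Decompositions of Coherent Sheaves in Depth One and the Non-$S_2$ Locus of Lattice Rings}
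\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xie showed that a coherent $S_2$-sheaf splits along the connected components in codimension $1$ of its support, and that the pieces are indecomposable if the support is equidimensional and all stalks in codimension at most $1$ are indecomposable. We obtain a finer decomposition, valid for every coherent sheaf on a Noetherian scheme and governed by the stalks of depth at most $1$. It describes all direct summands as soon as the stalks at the associated points are indecomposable. For $S_2$-sheaves of arbitrary rank we determine exactly which decompositions the stalks in codimension at most $1$ permit.

We also remove the additional hypotheses from Xie's connectedness theorem for lattice rings of codimension $2$. The non-$S_2$ locus of such a ring is its non-Cohen--Macaulay locus, and it is a shellable arrangement of coordinate subspaces. The deficiency module is unmixed, which answers a question of Morales. The connectedness statement fails in codimension $3$.
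\end{abstract}

\maketitle

\section{Introduction}

The link between depth and connectedness goes back to Hartshorne \cite{Ha}, who proved that a local ring of depth at least $2$ has connected punctured spectrum. Hochster and Huneke \cite[Thm.~3.6]{HH} showed that a complete equidimensional local ring is connected in codimension $1$ exactly when its canonical module is indecomposable. Schenzel \cite[Prop.~2.1]{Sch} isolated a general sufficient condition: a module is indecomposable if its localizations are indecomposable on a connected, generization-stable subset of the support that contains the associated primes.

The work closest to ours is that of Xie \cite[Thms.~1.1, 1.2]{Xie}. It shows that a coherent $S_2$-sheaf $\cF$ on a Noetherian scheme is canonically a direct sum of sheaves supported on the connected components in codimension $1$ of $\Supp\cF$. If the support is equidimensional and every stalk in codimension at most $1$ is indecomposable, these summands are indecomposable. Three situations remain untreated: the sheaf may fail $S_2$, it may decompose at points of codimension $1$, or it may decompose at generic points. The last occurs for every torsion-free sheaf of rank at least $2$ on a variety. We address all three.

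Call a direct sum decomposition of a coherent sheaf $\cF$ \emph{separated} if each associated point of $\cF$ lies in the support of only one summand. The same definition applies to the stalks of $\cF$. Let $\GG(\cF)$ be the graph on $\Ass\cF$ in which $\eta$ and $\eta'$ are adjacent if they have a common specialization $x$ such that $\depth\cF_x\le1$ and no separated decomposition of $\cF_x$ puts them in different summands.

\begin{theorem}\label{A}
Let $\cF$ be a nonzero coherent sheaf on a Noetherian scheme, and let $B_1,\dots,B_r$ be the connected components of $\GG(\cF)$.
\begin{enumerate}
\item[(a)] There is a unique separated decomposition
\[
\cF=\cF_1\oplus\cdots\oplus\cF_r,\qquad \Ass\cF_i=B_i,
\]
and it refines every separated decomposition of $\cF$.
\item[(b)] Suppose that $\cF_\eta$ is indecomposable for each $\eta\in\Ass\cF$ or, more generally, that each $\eta\in\Ass\cF$ specializes to a point with indecomposable stalk. Then every direct summand of $\cF$ is a sum of some of the $\cF_i$. In particular, $\cF$ is indecomposable if and only if $\GG(\cF)$ is connected.
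\end{enumerate}
\end{theorem}

If $\cF$ is $S_2$ and has indecomposable stalks in codimension at most $1$, then $\GG(\cF)$ joins two irreducible components exactly when they meet in codimension $1$. We thus recover Xie's theorems, without equidimensionality (Corollary~\ref{recover}). Theorem~\ref{graded} is a graded version for an arbitrary abelian grading group; in \cite[Thms.~3.3, 3.6]{Xie} the group must be torsion-free.

In higher rank the stalks cannot determine the decompositions of an individual sheaf. For example, the tangent bundle of $\mathbb P^2$ is indecomposable and has the same stalks as $\cO^{\oplus2}$. So let the \emph{genus} of an $S_2$-sheaf $\cF$ consist of the coherent $S_2$-sheaves $\cF'$ with the same support such that $\cF'_x\cong\cF_x$ at all points of codimension at most $1$ in that support. A \emph{type} for $\cF$ is a family $N=(N_{\eta,i})$ of $\cO_{X,\eta}$-modules, indexed by $\eta\in\Ass\cF$ and $1\le i\le r$, such that $\bigoplus_iN_{\eta,i}\cong\cF_\eta$. A decomposition of a sheaf or a stalk \emph{has type $N$} if its $i$-th summand localizes to a copy of $N_{\eta,i}$ at each relevant $\eta$.

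\begin{theorem}\label{B}
Let $\cF$ be a nonzero coherent $S_2$-sheaf on a Noetherian scheme $X$. There is a finite set $E$ of points of codimension $1$ in $\Supp\cF$ such that, for every type $N$, the following are equivalent:
\begin{enumerate}
\item[(a)] some sheaf in the genus of $\cF$ has a decomposition of type $N$;
\item[(b)] $\cF_x$ has a decomposition of type $N$ for every $x$ of codimension $1$ in $\Supp\cF$;
\item[(c)] $\cF_x$ has a decomposition of type $N$ for every $x\in E$.
\end{enumerate}
The sheaf in \textup{(a)} can be taken to be a subsheaf of $\cF$ that equals $\cF$ on a dense open subset of the support.
\end{theorem}

This yields the best possible indecomposability criterion in terms of the support and the isomorphism classes of the stalks in codimension at most $1$ (Corollary~\ref{optimal}). The criterion can apply even when every stalk is decomposable (Example~\ref{rankfour}). The proof alters a module at finitely many primes. That idea comes from the theory of genera in dimension $1$, in particular the package deal theorems of Levy and Odenthal \cite{LO}.

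We next consider the principal application in \cite{Xie}. Let $S=\Bbbk[x_1,\dots,x_n]$ over a field $\Bbbk$, let $\cL\subseteq\mathbb Z^n$ be a lattice of rank $2$, and put
\[
A=S/I_\cL,\qquad d=n-2,\qquad \omega_A=\Ext^2_S(A,S),\qquad K=K^{d-1}(A)=\Ext^3_S(A,S).
\]
Xie proves that the top-dimensional part of the non-$S_2$ locus of $A$ is connected in codimension $1$ in two cases: when $I_\cL$ is prime and $K$ is equidimensional and $S_2$, and when $I_\cL$ has four generators \cite[Thm.~1.5, Prop.~1.7]{Xie}. The condition on $K$ is a real restriction, since Morales \cite[\S4]{Mo} gave a toric example with $\dim K=2$ and $\depth K=1$. We prove a stronger conclusion for every $\cL$.

Call a four-element set $G\subseteq[n]$ a \emph{cross} if, for some basis $u,v$ of $\cL$, the points $(u_i,v_i)$ with $i\in G$ lie in four different open quadrants. Put $\fp_G=(x_i:i\in G)$.

\begin{theorem}\label{C}
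Let $\cL\subseteq\mathbb Z^n$ be any lattice of rank $2$.
\begin{enumerate}
\item[(a)] The non-$S_2$ locus and the non-Cohen--Macaulay locus of $A$ both equal $\bigcup_GV(\fp_G)$, where $G$ runs over the crosses.
\item[(b)] If $A$ is not Cohen--Macaulay, the simplicial complex whose facets are the complements of the crosses is shellable. Hence the whole non-$S_2$ locus, with its reduced structure, is Cohen--Macaulay of pure dimension $d-2$ and connected in codimension $1$.
\end{enumerate}
\end{theorem}

Part (a) is a local form of the criterion of Peeva and Sturmfels \cite[Prop.~4.1]{PS} that $A$ is Cohen--Macaulay exactly when there is no cross. The equality of the two loci was known when $\omega_A$ is Cohen--Macaulay; see \cite[\S3]{Mo} and \cite[Cor.~1.6]{Xie}.

Morales \cite[end of \S4]{Mo} asked whether $K$ has nonzerodivisors, that is, whether its depth is positive. For $d=2$ the module has finite length. For all $d\ge3$ the answer is yes.

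\begin{theorem}\label{D}
The associated primes of $K$ are exactly the primes $\fp_G$ with $G$ a cross. Consequently $\omega_A$ satisfies $S_3$.
\end{theorem}

This extends D'Cruz's theorem \cite{DC} that the canonical module of a toric surface in $\mathbb P^4$ is Cohen--Macaulay. In Morales's example $K$ is not $S_2$ and $\omega_A$ is not $S_4$, so neither assertion can be strengthened in that direction. We end with a toric ring of codimension $3$ for which even the top-dimensional part of the non-$S_2$ locus is not connected in codimension $1$.

\subsection{Notation}
Throughout, $X$ is a Noetherian scheme. For a coherent sheaf $\cF$ we write $\Ass_x\cF$ for the set of associated points that specialize to $x$, and identify it with $\Ass\cF_x$. The codimension of $x\in\Supp\cF$ is $\dim\cF_x$. The condition $S_r$ means $\depth\cF_x\ge\min\{r,\dim\cF_x\}$ for all $x$. The zero module has infinite depth. We put $[n]=\{1,\dots,n\}$ and write $w=w^+-w^-$ for the decomposition of $w\in\mathbb Z^n$ into positive and negative parts.

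\section{Endomorphisms and lattices of rank two}

This section collects the tools used later. Only the first subsection is needed in Section~\ref{sec:structure}.

\subsection{Extending endomorphisms}
We use two standard facts about a coherent sheaf $\cF$. First, an endomorphism that vanishes at all associated points is zero, because its image has no associated point. Second, if $j\colon U\hookrightarrow X$ is open and $\depth\cF_x\ge2$ for all $x\notin U$, then $\cF\to j_*(\cF|_U)$ is an isomorphism \cite[Thm.~5.10.5]{EGA}.

Consider a family $\psi=(\psi_\eta)_{\eta\in\Ass\cF}$ with $\psi_\eta\in\End(\cF_\eta)$. We call $\psi$ \emph{regular at $x$} if some endomorphism of $\cF_x$ induces $\psi_\eta$ for all $\eta\in\Ass_x\cF$.

\begin{lemma}\label{extend}
The family $\psi$ comes from an endomorphism of $\cF$, necessarily unique, if and only if it is regular at every $x$ with $\depth\cF_x\le1$. If $\cF$ is $S_2$, every family is regular at all but finitely many points of codimension $1$.
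\end{lemma}

\begin{proof}
Let $U$ be the set of points at which $\psi$ is regular. For $x\in U$, spread the endomorphism of $\cF_x$ out to an open neighborhood $V$. Remove from $V$ the closures of the associated points outside $\Ass_x\cF$. The resulting endomorphism induces $\psi_\eta$ at every associated point in $V$, so $V\subseteq U$. Thus $U$ is open, and by the first fact the local endomorphisms glue over $U$. If $U$ contains all points of depth at most $1$, the second fact extends the glued endomorphism to $X$. The converse is clear.

If $\cF$ is $S_2$, its associated points are the generic points of its support, and these lie in $U$. A point of codimension $1$ outside $U$ is therefore a generic point of the closed set $X\setminus U\subseteq\Supp\cF$.
\end{proof}

\subsection{The tree of bases}\label{sec:tree}
Let $\cL\subseteq\mathbb Z^n$ have rank $2$. Form the graph with edges $\{\pm u,\pm v\}$ and vertices $\{\pm u,\pm v,\pm(u+v)\}$, where $u,v$ runs over the bases of $\cL$ and incidence is inclusion. This is a trivalent tree, Conway's topograph \cite[Lecture~1]{Co}.

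An ordered basis $f=(u,v)$ names the edge $\{\pm u,\pm v\}$ oriented toward the vertex containing $u+v$. The opposite orientation is named by $(u,-v)$. The \emph{children} of $f$ are $(u,u+v)$ and $(u+v,v)$; they name the other two edges leaving the head of $f$. The \emph{descendants} of $f$ are $f$, its children, their children, and so on. By the Euclidean algorithm, every primitive vector of $\mathbb Nu+\mathbb Nv$ occurs in a descendant. Put
\[
P_f=\{i:u_i>0>v_i\},\qquad R_f=\{i:u_i<0<v_i\}.
\]
The two children $f_1,f_2$ satisfy
\begin{equation}\label{nested}
P_{f_\nu}\subseteq P_f,\qquad R_{f_\nu}\subseteq R_f,\qquad P_{f_1}\cap P_{f_2}=R_{f_1}\cap R_{f_2}=\emptyset.
\end{equation}

For $W\subseteq[n]$, call $f$ \emph{$W$-mixed} if $W$ meets both $P_f$ and $R_f$. This depends only on the oriented edge. Let $T_W$ be the set of edges that are $W$-mixed in both orientations. An edge lies in $T_W$ exactly when $W$ contains a cross for the corresponding basis.

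\begin{lemma}\label{tree}
If a descendant of $f$ is $W$-mixed, then so is $f$. Each $f$ has only finitely many $W$-mixed descendants, and $T_W$ is empty or a finite subtree.
\end{lemma}

\begin{proof}
The first statement follows from \eqref{nested}. The integer $|u_i|+|v_i|$ strictly decreases on passing to a child $f'$ with $i\in P_{f'}$. This bounds the distance from $f$ to a mixed descendant. Every edge is a descendant of one of the two orientations of a fixed edge, so $T_W$ is finite. Finally, an edge lying between two edges of $T_W$ has a mixed descendant in each of its orientations, so it belongs to $T_W$.
\end{proof}

Write $T=T_{[n]}$. When $T\ne\emptyset$, we number its edges $e_1,\dots,e_m$ so that each $T^{(r)}=\{e_1,\dots,e_r\}$ is connected. Then $e_r$ has an endpoint that is a leaf of $T^{(r)}$. We name $e_r$ by an ordered basis pointing away from that leaf, so that all edges of $T^{(r)}$ are descendants of $e_r$.

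\subsection{The Peeva--Sturmfels resolution}
The ideal $I_\cL$ is generated by the binomials $h_w=x^{w^+}-x^{w^-}$ with $w$ primitive in $\cL$. It is homogeneous for the grading by $\mathbb Z^n/\cL$, and all its associated primes have height $2$ \cite[\S2]{ES}.

For an ordered basis $f=(a,b)$ and $y\in\cL$, the set
\[
Q_f(y)=y+\{0,a,b,a+b\}
\]
is a \emph{parallelogram over} the edge $f$. Its three-element subsets are called \emph{triangles}. The sides of a triangle form a vertex of the tree. The triangle lies in exactly one parallelogram over each of the three edges at that vertex, and in no other parallelogram. For a finite set $\sigma\subseteq\cL$, let $\ell(\sigma)\in\mathbb Z^n$ be the coordinatewise maximum of its elements.

\begin{theorem}[Peeva--Sturmfels {\cite[\S\S4--5]{PS}}; see also {\cite[\S4]{PS2}}]\label{resolution}
Suppose that $T\neq\emptyset$, which forces $\cL\cap\mathbb N^n=\{0\}$. Then $A$ has a graded free resolution
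\[
0\to F_3\xrightarrow{d_3}F_2\xrightarrow{d_2}F_1\to S.
\]
A basis of $F_3$ is given by the translation classes of parallelograms over edges of $T$, regarded as oriented $3$-simplices. A basis of $F_2$ is given by the translation classes of their triangles. The class $[\sigma]$ has degree $\ell(\sigma)$ modulo $\cL$, and
\[
d_3[Q]=\sum_{t\subset Q}\pm\,x^{\ell(Q)-\ell(t)}[t],
\]
with the signs of the simplicial boundary.
\end{theorem}

In this situation $K=\coker d_3^*$, and $\Supp K$ is the non-Cohen--Macaulay locus of $A$.

\section{Decomposition theorems}\label{sec:structure}

\subsection{Arbitrary coherent sheaves}
Say that $\Sigma\subseteq\Ass\cF$ \emph{splits} $\cF$ if there is an endomorphism $e_\Sigma$ that is the identity at the points of $\Sigma$ and zero at the other associated points. Since endomorphisms are determined at associated points, $e_\Sigma$ is unique and idempotent, and
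\[
e_\Sigma e_{\Sigma'}=e_{\Sigma\cap\Sigma'},\qquad 1-e_\Sigma=e_{\Ass\cF\setminus\Sigma},\qquad \Ass(e_\Sigma\cF)=\Sigma.
\]
Thus the splitting sets form a finite Boolean algebra. A decomposition is separated exactly when its projections are of the form $e_\Sigma$. The same remarks apply to each stalk.

\begin{proof}[Proof of Theorem~\ref{A}]
(a) By Lemma~\ref{extend}, $\Sigma$ splits $\cF$ if and only if $\Sigma\cap\Ass_x\cF$ splits $\cF_x$ whenever $\depth\cF_x\le1$. For a fixed $x$, this says that $\Sigma\cap\Ass_x\cF$ is a union of atoms of the Boolean algebra of $\cF_x$. Two points lie in the same atom exactly when $x$ provides an edge between them. Hence $\Sigma$ splits $\cF$ if and only if it is a union of components of $\GG(\cF)$. The sheaves $\cF_i=e_{B_i}\cF$ therefore have the stated properties.

(b) Let $e$ be any idempotent endomorphism of $\cF$. If $\eta\in\Ass\cF$ specializes to a point $x$ with $\cF_x$ indecomposable, then $e_x$ is $0$ or $1$, and so is $e_\eta$. Thus $e=e_\Sigma$ for some $\Sigma$, and $\Sigma$ is a union of the $B_i$ by the proof of (a).
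\end{proof}

We call the $\cF_i$ the \emph{blocks} of $\cF$. When the stalks at associated points are indecomposable, part (b) also applies to each $\cF_x$. In that case $x$ joins $\eta$ to $\eta'$ precisely when both are associated to the same indecomposable summand of $\cF_x$.

\begin{corollary}\label{recover}
Let $\cF$ be a nonzero coherent $S_2$-sheaf. The support of each block lies in one connected component in codimension $1$ of $\Supp\cF$. If all stalks in codimension at most $1$ are indecomposable, the supports of the blocks are exactly these components, and the blocks are the only indecomposable summands of $\cF$.
\end{corollary}

\begin{proof}
The points of depth at most $1$ are the points of codimension at most $1$. So an edge of $\GG(\cF)$ joins irreducible components that meet in codimension $1$. Under the additional hypothesis, every such pair is joined. Now apply Theorem~\ref{A}.
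\end{proof}

We turn to gradings. For a prime $\fp$ of a graded ring, let $\fp^*$ be the ideal generated by its homogeneous elements. Let $M_{(\fp)}$ be the localization of $M$ at the homogeneous elements outside $\fp$.

\begin{theorem}\label{graded}
Let $\Gamma$ be any abelian group, $R$ a Noetherian $\Gamma$-graded ring, and $M\neq0$ a finitely generated graded $R$-module. Obtain $\GG^\Gamma(M)$ from $\GG(\widetilde M)$ by also joining $\fp$ and $\fq$ whenever $\fp^*=\fq^*$. For each connected component $\Sigma$ of $\GG^\Gamma(M)$, the submodule $e_\Sigma M$ is graded, and $M$ is the direct sum of these submodules.

If $M_{(\fp)}$ is graded indecomposable for all $\fp\in\Ass M$, every graded direct summand of $M$ is a sum of some of them. In that case $M$ is graded indecomposable if and only if $\GG^\Gamma(M)$ is connected.
\end{theorem}

\begin{proof}
Each $\Sigma$ splits $M$ by Theorem~\ref{A}. Let $\fp=\ann(m)\in\Sigma$. The annihilators of the homogeneous components of $m$ are homogeneous ideals containing $\fp^*$, and their product lies in $\fp$. One of them therefore equals $\fp^*$. So $R/\fp^*$ embeds in $M$, and every minimal prime $\fq$ of $\fp^*$ is associated to $M$. Homogeneous elements outside $\fp^*$ are nonzerodivisors on $R/\fp^*$, whence $\fq^*=\fp^*$ and $\fq\in\Sigma$.

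It follows that the homogeneous ideal $I=\bigcap_{\fp\in\Sigma}\fp^*$ satisfies $V(I)=\Supp e_\Sigma M$. This set contains no associated prime of $(1-e_\Sigma)M$. Hence $e_\Sigma M=H^0_I(M)$, which is graded.

Under the additional hypothesis, an idempotent $e$ of degree zero is $0$ or $1$ on $M_{(\fp)}$, and hence on $M_\fp$, for each $\fp\in\Ass M$. Thus $e=e_{\Sigma'}$ for a union $\Sigma'$ of components of $\GG(\widetilde M)$. Since $\ann(eM)$ is homogeneous, an associated prime $\fp$ lies in $\Sigma'$ if and only if $\ann(eM)\subseteq\fp^*$. So $\Sigma'$ is a union of components of $\GG^\Gamma(M)$.
\end{proof}

\subsection{$S_2$-sheaves of arbitrary rank}

\begin{proof}[Proof of Theorem~\ref{B}]
Each $\cF_\eta$ with $\eta\in\Ass\cF$ has finite length. Fix a decomposition of it into indecomposables. Each resulting projection, extended by zero at the other associated points, is a family as in Lemma~\ref{extend}. Let $E$ be the finite set of points of codimension $1$ at which one of these families is not regular.

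Let $N$ be a type. By the Krull--Schmidt theorem, we can group the projections into orthogonal idempotents $e_{\eta,i}$ with $\sum_ie_{\eta,i}=1$ and $e_{\eta,i}\cF_\eta\cong N_{\eta,i}$. The families $e_i=(e_{\eta,i})_\eta$ are regular at all points of codimension at most $1$ outside $E$.

The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are clear. Assume (c) and fix $x\in E$. Choose $s\in\mathfrak m_x$ that is a nonzerodivisor on $\cF_x$. Since $\dim\cF_x=1$,
\[
\cF_x\subseteq V_x:=\cF_x[1/s]=\bigoplus_{\eta\in\Ass_x\cF}\cF_\eta .
\]
Let $\cF_x=\bigoplus_iM_i$ have type $N$. Isomorphisms $(M_i)_\eta\cong e_{\eta,i}\cF_\eta$ add up to an automorphism $g$ of $V_x$ with $gM_i\subseteq e_iV_x$. After multiplying $g$ by a power of $s$, we may assume that $g\cF_x\subseteq\cF_x$. The module $L_x=g\cF_x$ is isomorphic to $\cF_x$ and stable under every $e_i$. The quotient $C_x=\cF_x/L_x$ has finite length.

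Let $\iota_x\colon\Spec\cO_{X,x}\to X$ be the natural map. The quasi-coherent sheaf $\iota_{x*}C_x$ has stalk $C_x$ at specializations of $x$ and stalk zero elsewhere. It has no associated point other than $x$. Define the coherent sheaf
\[
\cF'=\ker\Bigl(\cF\longrightarrow\bigoplus_{x\in E}\iota_{x*}C_x\Bigr).
\]
Then $\cF'_x=L_x$ for $x\in E$, and $\cF'=\cF$ outside the closure of $E$. In particular, the two sheaves agree at every other point of codimension at most $1$. If $y$ has codimension at least $2$, then $\depth\cF_y\ge2$. Also $\depth(\cF/\cF')_y\ge1$, because $\Ass(\cF/\cF')\subseteq E$. The depth lemma gives $\depth\cF'_y\ge2$. Thus $\cF'$ is $S_2$ and belongs to the genus of $\cF$.

For $\cF'$, the families $e_i$ are regular at all points of depth at most $1$. By Lemma~\ref{extend} they come from endomorphisms of $\cF'$. These are orthogonal idempotents with sum $1$, as one checks at the associated points. They give a decomposition of type $N$.
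\end{proof}

\begin{corollary}\label{optimal}
Let $\cF$ be a nonzero coherent $S_2$-sheaf. Every sheaf in its genus is indecomposable if and only if no type with $r=2$ and both parts nonzero is realized by all the stalks $\cF_x$, $x\in E$. \qed
\end{corollary}

Here a part is nonzero if it is nonzero at some $\eta$. Up to isomorphism there are only finitely many types to test.

\subsection{Examples}

\begin{example}
Let $R\subseteq\Bbbk[t]^3$ be the ring of triples whose entries agree at $t=0$ and agree at $t=1$. Consider the Cohen--Macaulay $R$-module
\[
M=\{(f_1,f_2,f_3)\in\Bbbk[t]^3: f_1(0)=f_2(0),\ f_2(1)=f_3(1)\}.
\]
It decomposes at both points where the three components meet, so the criterion of \cite{Xie} does not apply. The graph $\GG(\widetilde M)$ is a path, and $M$ is indecomposable by Theorem~\ref{A}. The module $\Bbbk[t]^3$ has the same support and generic stalks, and it has three blocks.
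\end{example}

\begin{example}\label{rankfour}
For $a\in\{0,1\}$, write $f_{a,m}$ for the coefficient of $(t-a)^m$ in $f$. Let $\Phi_0$ and $\Phi_1$ be nilpotent $4\times4$ matrices of Jordan types $(2,2)$ and $(3,1)$. Put
\begin{align*}
R&=\{f\in\Bbbk[t]: f_{a,1}=f_{a,2}=f_{a,3}=0\text{ for }a=0,1\},\\
M&=\{f\in\Bbbk[t]^4: f_{a,2}=0,\ f_{a,3}=\Phi_af_{a,1}\text{ for }a=0,1\}.
\end{align*}
This is a variant of the standard way of encoding a matrix in a torsion-free module over a curve singularity.

Put $\tau=t-a$. The stalk $M_a$ contains the constant vectors, so an endomorphism of it is a matrix $g=g_0+g_1\tau+\cdots$ over $\Bbbk[t]_{(\tau)}$. Applying $g$ to constant vectors gives $g_2=0$. Applying it to $\tau w+\tau^3\Phi_aw$ then gives $g_1=0$ and $g_0\Phi_a=\Phi_ag_0$. Conversely, constant matrices commuting with $\Phi_a$ preserve $M_a$. An idempotent $g$ has the same rank as $g_0$. Hence the proper nonzero summands have rank $2$ at $a=0$, and rank $1$ or $3$ at $a=1$. All other stalks are free of rank $4$. So every stalk of $M$ is decomposable, while every module in its genus is indecomposable.
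\end{example}

\section{The non-$S_2$ locus and the deficiency module of a lattice ring}

We return to $A=S/I_\cL$ with $\cL$ of rank $2$. Because $K$ need not be $S_2$, we argue directly with the tree of Section~\ref{sec:tree}.

\subsection{The locus and its shelling}

\begin{proof}[Proof of Theorem~\ref{C}(a)]
Let $G$ be a cross for the basis $u,v$, and let $Q=\{0,u,v,u+v\}$. By Theorem~\ref{resolution}, $K$ surjects onto the quotient of $S$ by the four monomials $x^{\ell(Q)-\ell(t)}$, $t\subset Q$. The supports of these monomials are the sets of indices in the four open quadrants. So $K_{\fp_G}\ne0$. Thus $A_{\fp_G}$ is a two-dimensional local ring that is not Cohen--Macaulay, and $A_\fp$ fails $S_2$ for every $\fp\supseteq\fp_G$.

Conversely, let $\fp\supseteq I_\cL$ be a prime such that $W=\{i:x_i\in\fp\}$ contains no cross. We show that $A_\fp$ is Cohen--Macaulay. For an ordered basis $f=(u,v)$, put $p=x^{\min(u^+,v^-)}$ and $q=x^{\min(u^-,v^+)}$. These monomials have supports $P_f$ and $R_f$. Write
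\[
x^{u^+}=p\alpha,\qquad x^{u^-}=q\beta,\qquad x^{v^+}=q\gamma,\qquad x^{v^-}=p\delta .
\]
Then $h_{u+v}=\alpha\gamma-\beta\delta$. Hence $h_u,h_v,h_{u+v}$ are, up to sign, the maximal minors of
\begin{equation}\label{HB}
\begin{pmatrix}p&\beta&\gamma\\ q&\alpha&\delta\end{pmatrix},
\end{equation}
and
\[
p\,h_{u+v}=\gamma h_u+\beta h_v,\qquad q\,h_{u+v}=\delta h_u+\alpha h_v .
\]
If $f$ is not $W$-mixed, then $p$ or $q$ is a unit in $S_\fp$, so $h_{u+v}\in(h_u,h_v)S_\fp$. No descendant of $f$ is $W$-mixed either. By induction, $h_w\in(h_u,h_v)S_\fp$ for every primitive $w\in\mathbb Nu+\mathbb Nv$.

Start at any vertex of the tree and follow $W$-mixed oriented edges for as long as possible. The walk never backtracks, because $T_W=\emptyset$, so it stops by Lemma~\ref{tree}. At its last vertex, none of the outgoing edges $(u,u+v)$, $(u+v,v)$, $(v,-u)$ is $W$-mixed. The cones on these bases and their negatives cover $\cL$. Therefore $I_\cL S_\fp$ is generated by the maximal minors of \eqref{HB}. It has height $2$, so $A_\fp$ is Cohen--Macaulay by the Hilbert--Burch theorem.
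\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(b)]
Given an ordering of the crosses, let $D(G)$ be the set of indices $g$ such that $G''\setminus G=\{g\}$ for some cross $G''$ preceding $G$. The complements form a shelling exactly when, for each $G$, every cross preceding $G$ meets $D(G)$.

We list the crosses for $e_1$, then the remaining crosses for $e_2$, and so on. Consider the stage $e_r=(u,v)$. Call a cross \emph{old} if it is a cross for an earlier edge, and call the other crosses for $e_r$ \emph{new}. Put $P=P_{e_r}$ and $R=R_{e_r}$, and let $U,V$ be the sets of indices in the other two quadrants. The crosses for $e_r$ correspond to the tuples
\[
(i,j,k,l)\in P\times R\times U\times V .
\]
Let $f_1,f_2$ be the children of $e_r$. Put $(P_\nu,R_\nu)=(P_{f_\nu},R_{f_\nu})$ if $f_\nu\in T^{(r)}$, and $P_\nu=R_\nu=\emptyset$ otherwise. We have two observations.
\begin{enumerate}
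\item[(i)] Every old cross meets both $P_\nu$ and $R_\nu$ for some $\nu$. Indeed, every earlier edge descends from a child $f_\nu\in T^{(r)}$, and Lemma~\ref{tree} applies.
\item[(ii)] If $G=(i,j,k,l)$ has $(i,j)\in P_\nu\times R_\nu$, then $G$ is old. Indeed, $f_\nu$ is $G$-mixed. So is its opposite, which has the opposite of $e_r$ as a child.
\end{enumerate}

Order $P$ with $P_1$ as an initial segment, order $R$ with $R_2$ as an initial segment, and order $U$ and $V$ arbitrarily. List the new crosses lexicographically.

Let $G=(i,j,k,l)$ be new. Replacing one entry by a smaller index in the same quadrant gives an earlier cross, old or new. So $D(G)$ contains all such smaller indices, and every new cross preceding $G$ meets $D(G)$.

For the old crosses it suffices, by (i), to show that $D(G)$ contains $P_\nu$ or $R_\nu$ for each $\nu$. If $i\notin P_1$, all of $P_1$ precedes $i$, so $P_1\subseteq D(G)$. If $i\in P_1$, then $j\notin R_1$ by (ii), and replacing $j$ by any element of $R_1$ gives an old cross. So $R_1\subseteq D(G)$. The case $\nu=2$ is the same with the roles of $i$ and $j$ exchanged.

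The complex is therefore shellable. Its Stanley--Reisner ring $S/\bigcap_G\fp_G$ is Cohen--Macaulay of dimension $n-4=d-2$ \cite[Thm.~5.1.13]{BH}. Each component after the first meets an earlier one in codimension $1$, which gives the connectedness statement.
\end{proof}

\subsection{Unmixedness of the deficiency module}
We will show that each graded piece of $K$ is detected by the localizations at the crosses. This needs some plane geometry.

For $f=(a,b)$, the \emph{front} triangles of $Q=Q_f(y)$ are
\[
t_f^+(y)=y+\{0,a,a+b\},\qquad t_f^-(y)=y+\{0,b,a+b\}.
\]
The other two triangles are its \emph{back} triangles. Omitting a point of $Q$ lowers $\ell_i$ only if that point is the unique maximum of the $i$-th coordinate on $Q$. Hence
\begin{equation}\label{labels}
\begin{aligned}
\ell_i(t_f^+(y))&=\ell_i(Q)&&\text{if } i\notin R_f,\\
\ell_i(t_f^-(y))&=\ell_i(Q)&&\text{if } i\notin P_f,\\
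\ell_i(t)&=\ell_i(Q)&&\text{if $t$ is a back triangle and } i\in P_f\cup R_f.
\end{aligned}
\end{equation}

Fix an ordered basis $e=(u,v)$. We define finite sets $Y_f\subseteq\cL$ for its descendants $f$, starting from $Y_e=\{0\}$. Given $Y_f$, put
\[
\cT_f=\{t_f^\pm(y):y\in Y_f\}.
\]
If $f'$ is a child of $f$, each $t\in\cT_f$ is a back triangle of a unique parallelogram $Q_{f'}(\pi_{f'}(t))$. Set $Y_{f'}=\pi_{f'}(\cT_f)$.

\begin{lemma}\label{ribbon}
Let $f=(a,b)$ be a descendant of $e$, let $f'$ be a child of $f$, and put $C=\mathbb Nu+\mathbb Nv$.
\begin{enumerate}
\item[(a)] We can write $Y_f=\{y_0,\dots,y_N\}$ with consecutive differences in $\{a,-b\}$, with $y_0+b=v$ and with $y_N+a=u$. Order $Y_f$ by the index, and order $\cT_f$ by
\[
t_f^-(y_0)<t_f^+(y_0)<t_f^-(y_1)<\cdots<t_f^+(y_N).
\]
Then $\pi_{f'}\colon\cT_f\to Y_{f'}$ is nondecreasing.
\item[(b)] On $\cT_f$, the function $\ell_i$ is nondecreasing for $i\in P_f$ and nonincreasing for $i\in R_f$.
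\item[(c)] Let $t\notin\cT_f$ be a back triangle of $Q_{f'}(y')$ with $y'\in Y_{f'}$. Then $t$ is contained in $\{u,v\}\cup(-C)$ or in $\{u,v\}\cup(u+v+C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Exchanging the two entries of all bases reverses the orders and exchanges the two children. So we may assume that $f'=(a,a+b)$. The back triangles of $Q_{f'}(y)$ are then $t_f^+(y)$ and $t_f^-(y+a)$. Thus
\[
\pi_{f'}(t_f^-(y))=y-a,\qquad \pi_{f'}(t_f^+(y))=y .
\]

(a) The description of $Y_f$ holds for $f=e$. If it holds for $f$, the images of consecutive elements of $\cT_f$ differ by $a$, $0$ or $-(a+b)$. The first image is $y_0-a$ and the last is $y_N$. This gives the description of $Y_{f'}$ and the monotonicity. The same induction shows that
\begin{equation}\label{cone}
y\in-C\quad\text{and}\quad y+a+b\in u+v+C\qquad\text{for all }y\in Y_f .
\end{equation}

(b) For $i\in P_f$ we have $\ell_i(t_f^-(y))\le\ell_i(t_f^+(y))=(y+a)_i$, and the point $y+a$ lies in both $t_f^-(y+a)$ and $t_f^-(y-b)$. The case $i\in R_f$ is symmetric.

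(c) Since $Y_{f'}=Y_f\cup(Y_f-a)$, there are two cases. In the first,
\[
t=t_f^+(y-a)=\{y-a,\ y,\ y+b\},\qquad y\in Y_f,\quad y-a\notin Y_f.
\]
Then either $y=y_0$ and $y+b=v$, or $y+b$ is the predecessor of $y$ in $Y_f$. By \eqref{cone}, $t\subseteq\{u,v\}\cup(-C)$. In the second,
\[
t=t_f^-(y+a)=\{y+a,\ y+a+b,\ y+2a+b\},\qquad y\in Y_f,\quad y+a\notin Y_f.
\]
Then either $y=y_N$ and $y+a=u$, or $y-b$ is the successor of $y$ in $Y_f$. By \eqref{cone}, $t\subseteq\{u,v\}\cup(u+v+C)$.
\end{proof}

Assume now that $T\neq\emptyset$, and consider only parallelograms over $T$ and their triangles. Fix $c\in\mathbb Z^n$. For $W\subseteq[n]$, call such a simplex $\sigma$ \emph{$W$-visible} if $\ell_i(\sigma)\ge c_i$ for all $i\in W$. For $W=[n]$ we say simply \emph{visible}. Put
\[
S_W=S[x_i^{-1}:i\notin W],\qquad K_W=K\otimes_SS_W.
\]
In degree $-c$, the modules $F_2^*\otimes S_W$ and $F_3^*\otimes S_W$ have $\Bbbk$-bases consisting of the elements $x^{\ell(\sigma)-c}[\sigma]^*$, one for each $W$-visible triangle or parallelogram $\sigma$. In these bases $d_3^*$ is the simplicial coboundary.

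If $W$ contains a cross, there are finitely many $W$-visible simplices, since vectors in four different open quadrants positively span the plane. The vector space dual of $(K_W)_{-c}$ is then
\[
Z_W=\{\,z: z\text{ is a $\Bbbk$-chain of $W$-visible parallelograms and $\partial z$ involves no $W$-visible triangle}\,\}.
\]
For a cross $G$, the dual of the localization map $K_{-c}\to(K_G)_{-c}$ is the map $Z_G\to Z_{[n]}$ that discards the parallelograms that are not visible.

\begin{lemma}\label{span}
The images of the spaces $Z_G$, as $G$ runs over the crosses, span $Z_{[n]}$.
\end{lemma}

\begin{proof}
Let $0\ne z\in Z_{[n]}$. Let $r$ be maximal such that $z$ involves a parallelogram $Q$ over $e:=e_r=(u,v)$. We will find a cross $G$ and a chain $z'\in Z_G$ that involves only parallelograms over $T^{(r)}$ and whose only term over $e$ is $Q$. Subtracting a multiple of the image of $z'$ from $z$ removes $Q$. The lemma then follows by induction on $r$ and on the number of terms over $e_r$.

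Translating $z$ and $c$ together, we may assume that $Q=Q_e(0)$. We name the edges of $T^{(r)}$ as descendants of $e$.

\emph{Step 1: two indices of the cross.}
The tail of $e$ is a leaf of $T^{(r)}$. So $Q$ is the only term of $z$ containing $\{0,u,v\}$ or $\{u,v,u+v\}$, and neither triangle is visible. Since $Q$ is visible, there are indices $k,l$ with
\begin{equation}\label{kl}
0<u_k,v_k<c_k,\qquad u_l,v_l<c_l\le0 .
\end{equation}

\emph{Step 2: sections.}
A \emph{section} is a family of triangles $t_f\in\cT_f$, $f\in T^{(r)}$, with the following property. If $Q_f$ denotes the parallelogram over $f$ containing $t_f$, then $t_f\subset Q_{f'}$ for each child $f'\in T^{(r)}$ of $f$. Thus a section is built from $Q_e=Q$ by choosing one sign for each edge. Call it $W$-visible if all its triangles are.

No section is visible. Otherwise each $t_f$ would have coefficient zero in $\partial z$. The coefficient of $Q_f$ in $z$ would then be a signed sum of the coefficients of the $Q_{f'}$, over the children $f'\in T^{(r)}$ of $f$. Starting from the edges without children in $T^{(r)}$, all these coefficients would vanish, including that of $Q$.

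\emph{Step 3: the other two indices.}
Order sections componentwise. The compatibility of $t_f$ and $t_{f'}$ says that they have the same image under two nondecreasing maps to the totally ordered set $Y_{f'}$, by Lemma~\ref{ribbon}(a). Hence componentwise minima and maxima of sections are sections.

If $i\notin P_f\cup R_f$, then $\ell_i(t_f)=\ell_i(Q_f)$ by \eqref{labels}. The inequality $\ell_i(t_f)\ge c_i$ then follows from the corresponding inequality for the parent of $f$, or from the visibility of $Q$ if $f=e$. Together with \eqref{nested} and Lemma~\ref{ribbon}(b), this shows the following.
\begin{itemize}
\item For $i\notin P_e\cup R_e$, every section is $\{i\}$-visible.
\item For $i\in P_e$, any section above an $\{i\}$-visible one is $\{i\}$-visible.
\item For $j\in R_e$, any section below a $\{j\}$-visible one is $\{j\}$-visible.
\end{itemize}
The sets $P_e$ and $R_e$ are nonempty because $e\in T$. If each pair $(i,j)\in P_e\times R_e$ admitted an $\{i,j\}$-visible section $s_{ij}$, then $\max_i\min_js_{ij}$ would be visible, contrary to Step~2. So we can fix a pair $(i,j)$ for which no section is $\{i,j\}$-visible. By \eqref{kl}, $G=\{i,j,k,l\}$ is a cross.

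\emph{Step 4: a path in the tree.}
By \eqref{nested}, the edges $f\in T^{(r)}$ with $i\in P_f$ and $j\in R_f$ form a path $e=f_0,f_1,\dots,f_s$, each a child of the one before. We claim that no $t\in\cT_{f_s}$ is $\{i,j\}$-visible.

Suppose that $t$ is. By the definition of the sets $Y_f$, there are compatible triangles $t_{f_0},\dots,t_{f_s}=t$. The third line of \eqref{labels} gives
\[
\ell_i(t_{f_{\nu-1}})=\ell_i(Q_{f_\nu})\ge\ell_i(t_{f_\nu}),
\]
and likewise for $j$. So all these triangles are $\{i,j\}$-visible. Complete them to a section by choosing, at each remaining edge $f$, the sign $+$ if $i\in P_f$ and the sign $-$ otherwise. By \eqref{labels}, at such an edge $t_f$ and $Q_f$ have the same values of $\ell_i$ and $\ell_j$. The section is therefore $\{i,j\}$-visible, a contradiction.

\emph{Step 5: the chain.}
Orient all triangles by a fixed orientation of the plane $\cL\otimes\mathbb R$. The front triangles of a parallelogram triangulate it, and so do the back triangles. We may therefore orient it, as a $3$-simplex, so that its boundary is the sum of the front triangles minus the sum of the back triangles. Put
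\[
z''=\sum_{\nu=0}^s\ \sum_{y\in Y_{f_\nu}}Q_{f_\nu}(y).
\]
For $\nu<s$, each triangle of $\cT_{f_\nu}$ occurs once as a front triangle at level $\nu$ and once as a back triangle at level $\nu+1$. These terms cancel in $\partial z''$. What remains are the triangles of $\cT_{f_s}$, the back triangles of $Q$, and triangles as in Lemma~\ref{ribbon}(c).

Triangles of the first kind are not $\{i,j\}$-visible, by Step~4. Each of the others lies in $\{u,v\}\cup(-C)$ or in $\{u,v\}\cup(u+v+C)$. By \eqref{kl}, the $k$-th coordinate is less than $c_k$ on the first set, and the $l$-th coordinate is less than $c_l$ on the second. Hence $\partial z''$ involves no $G$-visible triangle.

A parallelogram that is not $G$-visible has no $G$-visible triangle. Discarding such terms from $z''$ gives the required $z'\in Z_G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
If there is no cross, $A$ is Cohen--Macaulay and both assertions are clear. Otherwise, Lemma~\ref{span} for all $c$ shows that
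\[
K\longrightarrow\bigoplus_GK_G
\]
is injective, where $G$ runs over the crosses.

By Theorem~\ref{C}(a), $K_G$ is killed by a power of $\fp_G$. The quotients of its $\fp_G$-adic filtration are $\mathbb Z^n/\cL$-graded modules over $\Bbbk[x_i^{\pm1}:i\notin G]$. No nonzero element of $\cL$ vanishes on $G$, so distinct monomials of this Laurent ring have distinct degrees. Thus its nonzero homogeneous elements are units, and its graded modules are free. It follows that $\Ass_SK_G\subseteq\{\fp_G\}$. Conversely, each $\fp_G$ is minimal in $\Supp K$. This determines $\Ass K$.

The passage to $\omega_A$ is the depth comparison of \cite[Thm.~2]{Mo}, which here reads as follows. Since $\Ext^0_S(A,S)=\Ext^1_S(A,S)=0$, the module $\coker d_2^*$ has projective dimension at most $2$. The depth lemma applied to
\[
0\to\omega_A\to\coker d_2^*\to F_3^*\to K\to0
\]
gives
\[
\depth(\omega_A)_\fp\ge\min\{\dim A_\fp,\ \depth K_\fp+2\}
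\]
for all $\fp\in\Spec A$. If $\dim A_\fp\ge3$, then $\fp\notin\Ass K$, so $\depth K_\fp\ge1$. Hence $\omega_A$ is $S_3$.
\end{proof}

\subsection{A counterexample in codimension three}

\begin{example}
Let $a$ range over $\{1,2,3,5\}$, put $y_a=s_at^a$, and let
\[
A=\Bbbk[s_1,s_2,s_3,s_5,y_1,y_2,y_3,y_5]\subseteq\Bbbk[s_1,s_2,s_3,s_5,t].
\]
This is a standard graded toric ring of dimension $5$ and codimension $3$. As $A$ is a domain, its non-$S_2$ locus has dimension at most $3$. The closed sets $X_0=V(y_1,y_2,y_3,y_5)$ and $X_\infty=V(s_1,s_2,s_3,s_5)$ meet only at the origin.

Inverting $s_2,s_3,s_5$ gives a Laurent polynomial ring in three variables over $\Bbbk[t^2,t^3,s_1,s_1t]$. The latter ring has colength $1$ in $\Bbbk[s_1,t]$, so it has depth $1$ at the origin. Thus the non-$S_2$ locus of $A$ has a three-dimensional component in $X_0$. The automorphism $s_a\mapsto y_a$, $t\mapsto t^{-1}$ gives another in $X_\infty$.

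Let $\fp\notin X_0\cup X_\infty$, and choose a valuation dominating $A_\fp$. Some $s_a$ and some $y_b$ are units, so $t$ has value zero. Hence, for every $a$, we have $s_a\in\fp$ if and only if $y_a\in\fp$. If $s_a,s_b\notin\fp$ for two distinct indices, then $t^a$ and $t^b$ are units of $A_\fp$. So is $t$, because $a$ and $b$ are coprime. In that case $A_\fp$ is a localization of $\Bbbk[s_1,s_2,s_3,s_5,t^{\pm1}]$ and is regular. Otherwise $\fp$ contains six of the eight generators, and $\dim A/\fp\le2$.

The three-dimensional part of the non-$S_2$ locus therefore lies in $X_0\cup X_\infty$ and has a component in each. Removing the origin disconnects it, so it is not connected in codimension $1$.
\end{example}

\end{document}
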